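\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=27mm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rems}[thm]{Remarks}
\newtheorem{exa}[thm]{Example}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SAut}{SAut}
\DeclareMathOperator{\codim}{codim}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\G}{\mathbb G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\id}{\mathrm{id}}
\newcommand{\de}{\delta}
\newcommand{\p}{\partial}
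\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}
\title{The Gromov--Winkelmann theorem with parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth flexible quasi-affine variety and $Y$ a closed subscheme of codimension $c\ge2$. Flenner, Kaliman and Zaidenberg proved that the automorphisms of $X$ fixing $Y$ act transitively on the points of $X\setminus Y$. We extend this from points to morphisms $S\to X\setminus Y$, over any field of characteristic zero. If $\dim S\le c-2$, two such morphisms that differ by an elementary family of automorphisms of $X$ differ by one that fixes $Y$. This bound is sharp. For smooth affine $S$ of any dimension we prove an isotopy extension theorem. It holds for every $X$ if $c\ge3$. In codimension $2$ it holds for $X=\A^n$, $n\ge3$, and for every $X$ after multiplication by one affine line.
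\end{abstract}

\maketitle
{\footnotesize\tableofcontents}

\section*{Introduction}

We work over a field $k$ of characteristic $0$, not necessarily algebraically closed. Let $X$ be a smooth, geometrically irreducible, quasi-affine variety of dimension $n\ge2$. It is \emph{flexible} if the velocity fields of its $\G_a$-actions span all its tangent spaces \cite{AFKKZ,FKZ}. An \emph{elementary family} of automorphisms of $X$ over an affine scheme $T$ is one of the form
$$t\longmapsto \exp(r_1(t)\de_1)\circ\dots\circ\exp(r_s(t)\de_s),$$
where the $\de_i$ are such velocity fields and $r_i\in\cO(T)$.

Let $Y\subseteq X$ be a closed subscheme of codimension at least $2$, and let $k=\bar k$ for the moment. The main theorem of Flenner, Kaliman and Zaidenberg \cite[Theorem 1.6]{FKZ} says that any point of $X\setminus Y$ can be moved to any other by $\G_a$-actions fixing $Y$. For $X=\A^n$ this goes back to Gromov \cite{Gr} and Winkelmann \cite{Wi}. We ask whether this can be done algebraically in a family. A simplified form of the answer is the following; the full statement is Theorem \ref{main}.

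\begin{thm}\label{intro}
Let $X$ be flexible, $Y\subseteq X$ a closed subscheme of codimension $c\ge2$, and $p:S\to X\setminus Y$ a morphism from an affine scheme of finite type.
\begin{enumerate}[\rm(1)]
\item Let $\dim S\le c-2$, and let $g$ be an elementary family over $S$ such that $gp$ misses $Y$. Then $gp=hp$ for an elementary family $h$ fixing $Y$ pointwise.
\item Let $S$ be smooth, of any dimension. Let $g$ be an elementary family over $S\times\A^m$, equal to the identity over $S\times\{0\}$, such that $gp$ misses $Y$. If $c\ge3$, or if $X=\A^n$ with $n\ge3$, then $gp=hp$ for a family $h$ of automorphisms over $S\times\A^m$ fixing $Y$ pointwise.
\item For $c=2$ and arbitrary $X$, the conclusion of {\rm(2)} holds once $X$, $Y$, $p$ are replaced by $X\times\A^1$, $Y\times\A^1$, $(p,0)$.
\end{enumerate}
\end{thm}

The theorem of \cite{FKZ} is the case of (1) where $S$ is a point. The bound in (1) is sharp for every $c$, see Example \ref{sharp}. On $\A^n$ any two morphisms differ by a family of translations. So for $n\ge3$ and $\codim Y\ge2$, \emph{every} homotopy $S\times\A^m\to\A^n\setminus Y$ with $S$ smooth and affine comes from an ambient isotopy fixing $Y$. We do not know whether the factor $\A^1$ in (3) can be omitted for every $X$.

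The linear model for these results is $\A^n\setminus\{0\}$, whose $S$-points are unimodular rows. There (1) corresponds to the stable range theorem of Bass \cite{Ba}. Part (2) corresponds to theorems of Quillen \cite{Qu}, Suslin \cite{Su}, Lindel \cite{Li} and Vorst \cite{Vo}, whose patching and descent techniques we use. The closest nonlinear result is due to Kaliman \cite[Theorem 0.2]{Ka}. It extends isomorphisms between subvarieties of small dimension in $\A^n\setminus Y$ to automorphisms, provided that $\codim Y\ge3$.

Section \ref{s1} contains the definitions and the precise statement. Sections \ref{s2}--\ref{s4} provide the tools, and Section \ref{s5} puts them together.

Here is an outline. We first show that a subset of codimension $\ge2$ in general position stays away from the end at infinity of the $\G_a$-orbit through a given point (Proposition \ref{infinity}). The argument differentiates along a valuation and does not use the main theorem of \cite{FKZ}. Next, an invariant function vanishing on $Y$ may be forced to vanish on a divisor of degenerate orbits. A point can be moved off this divisor, but a family cannot. For $c\ge3$ we get past it by a partition of unity (Lemma \ref{step}). This solves the problem off a subset of codimension $\ge c-1$ of the parameter space and gives (1). Noether normalization and patching then handle polynomial families. For $c=2$ we instead exhibit a polynomial curve as an orbit of a single $\G_a$-action fixing $Y$ (Lemma \ref{orbit}). Finally, smooth parameter spaces are reduced to affine spaces by applying this last construction to the space of coefficients $(r_1,\dots,r_s)$.

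\section{Main theorem}\label{s1}

\subsection{Groups over rings and the main result}

\begin{nota}
(a) As in \cite{FKZ}, fix a subalgebra $\Lambda\subseteq\cO(X)$ such that $X\to\Spec\Lambda$ is an open embedding, and let $\fb$ be the ideal of the complement. Fix a set $\cN$ of nonzero locally nilpotent derivations of $\Lambda$ which preserve $\fb$ and span all tangent spaces of $X$. Put $K_\de=\ker\de\subseteq\Lambda$. These assumptions are stable under extension of $k$.

(b) For a $k$-algebra $R$ put $X_R=X\times\Spec R$. Let $G(R)$ be the group of $R$-automorphisms of $X_R$ generated by all $\exp(f\de)$ with $\de\in\cN$ and $f\in K_\de\otimes R$. For a closed subscheme $\cY\subseteq X_R$ let $G_\cY(R)$ be the subgroup generated by the elements
$$w^{-1}\exp(f\de)\,w,\qquad w\in G(R),\quad f\in K_\de\otimes R,\quad f|_{w\cY}=0 .$$
It restricts to the identity on the scheme $\cY$. These groups are functorial in $R$, they decrease when $\cY$ grows, and $wG_\cY(R)w^{-1}=G_{w\cY}(R)$.

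(c) For a closed subscheme $Y\subseteq X$, let $\Aut_Y(X_R)$ be the group of $R$-automorphisms restricting to the identity on $Y_R$. Let $\SAut_Y(X_R)$ be its intersection with the group generated by all $\G_a$-actions on $X_R$ over $R$. We usually omit base changes of subschemes from the notation.
\end{nota}

\begin{thm}\label{main}
Let $Y\subseteq X$ be a nonempty closed subscheme of codimension $c\ge2$. Let $S=\Spec R$ be of finite type over $k$, let $Z\subseteq X_R$ be a closed subscheme finite over $R$, and let $g\in G(R[t])$, where $t=(t_1,\dots,t_m)$. Suppose that $Z$ and $gZ$ are disjoint from $Y$.
\begin{enumerate}[\rm(a)]
\item If $m=0$ and $\dim S\le c-2$, then $g$ agrees on $Z$ with an element of $G_Y(R)$.
\item If $c\ge3$ and $\dim S\le c-2$, then $g$ agrees on $Z$ with an element of $\SAut_Y(X_{R[t]})$.
\end{enumerate}
Suppose now that $S$ is smooth, $Z$ is the graph of $p:S\to X\setminus Y$, and $g(0)=\id$.
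\begin{enumerate}[\rm(a)]\setcounter{enumi}{2}
\item If $c\ge3$, or if $X=\A^n$ with $n\ge3$, then $gp=hp$ for some $h\in\Aut_Y(X_{R[t]})$.
\item In all cases $(gp,0)=h(p,0)$ for some $h\in\Aut_{Y\times\A^1}((X\times\A^1)_{R[t]})$.
\end{enumerate}
\end{thm}

Theorem \ref{intro} follows on taking $\Lambda=\cO(X)$ and letting $\cN$ consist of the velocity fields of all nontrivial $\G_a$-actions.

\begin{rems}\label{spec}
1. If $k=\bar k$ and $\cN$ is saturated, then $G_Y(k)$ lies in the group $G_{\cN,Y}$ of \cite{FKZ}. So (a) with $R=k$ gives \cite[Theorem 1.6]{FKZ}, which reduces at once to smooth $X$. Since $Z$ may be disconnected or nonreduced, (a) and (b) also cover several points and their jets.

2. We often adjoin indeterminates $b=(b_1,\dots,b_N)$ to $k$. Let $e\in R[b]$. An automorphism over $(R\otimes k(b))_e[t]$ with properties as in the theorem involves only finitely many denominators from $k[b]$. Hence it \emph{specializes} to one with the same properties over $R_{e(b_0)}[t]$, for general $b_0\in k^N$.
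\end{rems}

\subsection{Cylinders and transversal families}\label{cyl}

Let $\de\in\cN$. Choose $0\ne f\in\fb\cap K_\de$ and $\sigma\in\Lambda$ with $\de\sigma\ne0=\de^2\sigma$. Put $\pi=f\de\sigma$ and $\tau=f\sigma/\pi$. Then $\Lambda_\pi=(K_\de)_\pi[\tau]$, so $X$ contains the open \emph{cylinder}
$$X_\pi=Q\times\A^1,\qquad Q=\Spec (K_\de)_\pi,\qquad \de=\p/\p\tau .$$
Let $\rho:X_\pi\to Q$ be the projection. Suppose that $R$ is Noetherian and that $\psi\in\cO(Q)\otimes R$ vanishes on the set $\rho(\cY\cap X_\pi)$. For large $j$, a power of $\pi^j\psi$ then lies in $K_\de\otimes R$ and vanishes on the scheme $\cY$. In particular, if $\codim Y\ge2$, some nonzero $\phi_\de\in K_\de$ vanishes on $Y$.

\begin{defi}
Let $V$ be a smooth geometrically irreducible variety. A family $\kappa(a)$, $a\in\A^N$, of automorphisms of $V$ is \emph{transversal} if for every geometric point $v$ the orbit map $a\mapsto\kappa(a)v$ is smooth off a closed subset of codimension $\ge\dim V$.
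\end{defi}

The preimage of a subvariety $C\subseteq V$ under such an orbit map has codimension $\ge\codim C$. Transversality persists when the family is multiplied, on either side, by another family with independent parameters. If all orbit maps of a family are dominant, then the product of $\dim V$ independent copies of it is transversal (cf.\ \cite[Proposition 1.16]{AFKKZ}). Indeed, the orbit map of the product is smooth as soon as that of one factor is smooth, and for each factor in turn this fails only on a proper closed subset.

\begin{lem}\label{gamma}
There is $\gamma\in G(k[b])$ with $\gamma(0)=\id$ which is transversal on $X$ and on the complement of the diagonal in $X\times X$.
\end{lem}

\begin{proof}
The group $G(\bar k)$ is generated by the conjugates of the fields $f\de$. These form a saturated set which spans all tangent spaces, so $G(\bar k)$ is $2$-transitive by \cite[Theorem 2.2]{AFKKZ}; see \cite[Theorem 1.11]{FKZ} for the quasi-affine form. It is also generated by the flows of the $f\de$ with $f\in K_\de$, which are defined over $k$. By \cite[Proposition 1.5]{AFKKZ}, a finite product of these flows has the same orbits on $X\times X$ as the whole group. Take $2n$ copies of this product.
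\end{proof}

\section{General position at infinity}\label{s2}

Fix $\de_1,\dots,\de_n\in\cN$ independent at the generic point of $X$, with cylinder data $\pi_l,Q_l,\rho_l,\tau_l$. Choose finite dimensional subspaces $V_l\subseteq K_{\de_l}$ containing $1$ and $\pi_l$ such that $V_l$ and $1/\pi_l$ generate $\cO(Q_l)$. Consider the family
$$\alpha=\exp(f_n\de_n)\cdots\exp(f_1\de_1)\,\gamma(b),\qquad f_l\in V_l,$$
parameterized by an affine space $\cA$. A statement close to the next one, with a restriction on the tangent spaces of $M$, was obtained in \cite[Theorem 6.1]{Ka} by the method of \cite{FKZ}.

\begin{prop}\label{infinity}
Let $k=\bar k$, let $M\subseteq X$ be closed of codimension $\ge2$, and let $x\in X$. Let $X_\pi=Q\times\A^1$ be a cylinder of some $\de\in\cN$. For general $\alpha\in\cA$, the closure of $\alpha M\cap X_\pi$ in $Q\times\PP^1$ meets $\{\rho(\alpha x)\}\times\PP^1$ at most in the point $\alpha x$.
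\end{prop}

\begin{proof}
For $y\ne x$, the $\alpha$ with $\rho(\alpha y)=\rho(\alpha x)$ form a set of codimension $\ge n-1>\dim M$, by Lemma \ref{gamma}. So only the point $(\rho(\alpha x),\infty)$ has to be excluded. We may assume $M$ irreducible and take for $\alpha$ the generic point of $\cA$. Put $F=k(\cA)$ and $L=k(\cA\times M)$, and let $y$ be the generic point of $M$.

Suppose that $(\rho(\alpha x),\infty)$ lies in the closure. The normalized blowup of this point yields a discrete valuation ring $(O,\fm)$ of $L$, essentially of finite type over $F$, such that
\begin{equation}\label{e1}
\tau(\alpha y)\notin O,\qquad q(\alpha y)-q(\alpha x)\in\fm\quad\text{for all }q\in\cO(Q).
\end{equation}

\emph{Step 1.} Let $q_1,\dots,q_{n-1}\in K_\de$ be algebraically independent. Since $\dim_L\Omega_{L/F}=\dim M<n-1$, there are $\mu_i\in O$, not all in $\fm$, such that $\sum\mu_i\,dq_i(\alpha y)=0$ in $\Omega_{L/F}$. Let $a_j$ be linear coordinates on $\cA$, and extend the derivations $\p_j=\p/\p a_j$ to $L$ by zero on $k(M)$. In $\Omega_{L/k}$ we get
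$$\sum_i\mu_i\,dq_i(\alpha y)=\sum_j\nu_j\,da_j,\qquad \nu_j=\sum_i\mu_i\,\p_jq_i(\alpha y).$$
As $O$ is essentially smooth over $F$, the $da_j$ are part of a basis of the free module $\Omega_{O/k}$. Hence $\nu_j\in O$, and the identity holds in $\Omega_{O/k}$. Map it to $\Omega_{(O/\fm)/k}$, where the $da_j$ remain independent. In view of \eqref{e1} this gives
\begin{equation}\label{e2}
\sum_i\mu_i\,\p_jq_i(\alpha y)-\sum_i\mu_i\,\p_jq_i(\alpha x)\in\fm\qquad\text{for all }j.
\end{equation}

\emph{Step 2.} Write $\alpha=\beta_l\alpha_l$ with $\alpha_l=\exp(f_l\de_l)\cdots\exp(f_1\de_1)\gamma(b)$. For $z=x,y$ put
$$\xi_l(z)=\sum_i\mu_i\,\big(\de_l(q_i\circ\beta_l)\big)(\alpha_lz).$$
For the derivative in the direction $f\in V_l$, formula \eqref{e2} reads
\begin{equation}\label{e3}
f(\alpha_ly)\,\xi_l(y)-f(\alpha_lx)\,\xi_l(x)\in\fm .
\end{equation}
The matrix $\big((\de_l(q_i\circ\beta_l))(\alpha_lx)\big)_{i,l}$ over $F$ has rank $n-1$, because for $f_1=\dots=f_n=0$ it becomes $((\de_lq_i)(\gamma(b)x))$. So $\xi_l(x)$ is a unit of $O$ for some $l$, which we fix. By \eqref{e3} with $f=1$, $\xi_l(y)$ is a unit with the same residue. Therefore $f(\alpha_ly)-f(\alpha_lx)\in\fm$ for all $f\in V_l$. In other words, $\rho_l(\alpha_ly)$ is an $O$-point of $Q_l$ with reduction $\rho_l(\alpha_lx)$.

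\emph{Step 3.} Since $\xi_l(x)\ne0$, some $q_i\circ\beta_l$ has positive degree as a polynomial in $\tau_l$. Its coefficients are functions on $V_n\times\dots\times V_{l+1}\times Q_l$, and $(\beta_l,\rho_l(\alpha_lx))$ lies over the generic point of this variety. By Step 2, the coefficients evaluated at $\alpha_ly$ lie in $O$ and the leading one is a unit. The value $q_i(\alpha y)$ also lies in $O$. Hence $\tau_l(\alpha_ly)$ is integral over $O$, so $\alpha_ly\in X(O)$ and $\alpha y\in X(O)$. By \eqref{e1}, $\pi(\alpha y)$ is a unit. Thus $\tau(\alpha y)\in O$, a contradiction.
\end{proof}

Since $x$ was allowed to lie in $M$, the proposition applies to subschemes that move inside $M$.

\begin{cor}\label{kappa}
Let $S=\Spec R$ be of finite type over $k$. Let $\cY\subseteq X_R$ be a closed subscheme supported in $M\times S$, where $M\subseteq X$ is closed of codimension $\ge2$. Then some $\kappa\in G_\cY(R[a])$ is transversal on every geometric fiber of $X_R\setminus\cY\to S$.
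\end{cor}

\begin{proof}
Let $(x,s)\notin\cY$ be a $\bar k$-point and let $\alpha\in\cA(k)$ be general. By Proposition \ref{infinity}, the closure of $\alpha\cY\cap X_{\pi_l}$ in $Q_l\times\PP^1\times S$ misses the fiber over $(\rho_l(\alpha x),s)$. Its image in $Q_l\times S$ is closed. By \S\ref{cyl}, some $\psi_l\in K_{\de_l}\otimes R$ vanishes on $\alpha\cY$ but not at $(\alpha x,s)$. The flows $\alpha^{-1}\exp(a\psi_l\de_l)\alpha$, $1\le l\le n$, belong to $G_\cY(R[a])$, and their velocities at $(x,s)$ span $T_xX$. Finitely many such flows serve for all points of $X_R\setminus\cY$. Their product has dominant orbit maps on every fiber, and we take $n$ copies of it.
\end{proof}

\section{Moving a finite subscheme past $Y$}\label{s3}

In this section $Y$ is as in Theorem \ref{main}. Let $Z\subseteq X_R$ be finite over $R$. We call $g\in G(R)$ \emph{realizable on $Z$} if it agrees on $Z$ with an element of $G_Y(R)$. If $g_1$ is realizable on $Z$ and $g_2$ on $g_1Z$, then $g_2g_1$ is realizable on $Z$.

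\subsection{One flow}
For $\de\in\cN$ and $c\ge3$ let $Y^\de$ be the closure of the union of the $\de$-orbits meeting $Y$. For $c=2$ let $Y^\de=\{\phi_\de=0\}$. In both cases $\codim Y^\de\ge c-1$.

\begin{lem}\label{step}
Let $R$ be any $k$-algebra. If $Z$ is disjoint from $Y^\de$, then $\exp(f\de)$ is realizable on $Z$ for every $f\in K_\de\otimes R$.
\end{lem}

\begin{proof}
Write $\phi=\phi_\de$ and $e(f)=\exp(f\de)$. For $\kappa\in G(k)$ let $J_\kappa$ be the ideal of all $r\in R$ such that $r=\phi P(\phi)$ on $\kappa Z$ for some polynomial $P$ over $R$. If $\phi$ has no zero on the fiber of $\kappa Z$ over a maximal ideal $\fm$, then $J_\kappa\not\subseteq\fm$. Indeed, $C=R[\phi|_{\kappa Z}]$ is finite over $R$ and $\kappa Z\to\Spec C$ is surjective, so $(C/\phi C)_\fm=0$.

If $c=2$, this gives $1\in J_{\id}$. Then $e(f\phi P(\phi))\in G_Y(R)$ agrees with $e(f)$ on $Z$.

Let $c\ge3$. A high power of the ideal of $Y^\de$ defines a $\de$-invariant subscheme $\tilde Y\supseteq Y$ of codimension $\ge2$. By Corollary \ref{kappa} over $k$, any fiber of $Z$ can be moved off $\{\phi=0\}$ by an element of $G_{\tilde Y}(k)$. Hence $1=r_1+\dots+r_N$ with $r_i\in J_{\kappa_i}$ and $\kappa_i\in G_{\tilde Y}(k)$. Let $P_i$ be the corresponding polynomials, let $f_i=(r_1+\dots+r_i)f$, and put
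$$h_i=\big[e(f_i)\,\kappa_i^{-1}e(-f_i)\big]\cdot e\big(f\phi P_i(\phi)\big)\cdot\big[e(f_{i-1})\,\kappa_i\,e(-f_{i-1})\big].$$
The brackets lie in $G_{\tilde Y}(R)$ because $\tilde Y$ is invariant. So $h_i\in G_Y(R)$. The invariant function $f_{i-1}+f\phi P_i(\phi)-f_i$ vanishes on $\kappa_iZ$, whence $h_ie(f_{i-1})=e(f_i)$ on $Z$. Thus $h_N\cdots h_1=e(f)$ on $Z$.
\end{proof}

\subsection{Products of flows}
We use the following dimension count. If all fibers over $T$ of a constructible subset of $T\times\A^N$ have codimension $\ge j$, then its generic fiber over $\A^N$ has dimension $\le\dim T-j$.

\begin{prop}\label{chain}
Let $S=\Spec R$ be of finite type, and suppose that $c\ge3$ or $\dim S=0$. Let $g\in G(R)$ be such that $Z$ and $gZ$ miss $Y$. Then there are a purely transcendental extension $k'$ of $k$ and a closed subset $E\subseteq S_{k'}$ such that
\begin{enumerate}[\rm(i)]
\item $\dim(E\cap T_{k'})\le\dim T-c+1$ for every closed $T\subseteq S$;
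\item $g$ is realizable on $Z$ over every affine open subset of $S_{k'}\setminus E$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $g=g_s\cdots g_1$ with each $g_i$ of the form $\exp(f\de)$. Regard $\gamma$ as an element of $G(k_1)$, where $k_1=k(b)$. Then $g=u_{s+1}\cdots u_0$, where
$$u_0=\gamma,\qquad u_i=\gamma g_i\gamma^{-1}\quad(1\le i\le s),\qquad u_{s+1}=\gamma^{-1}.$$
Put $Z_j=u_{j-1}\cdots u_0Z$ for $0\le j\le s+2$. Let $E_0\subseteq S_{k_1}$ be the set over which some $Z_j$ meets $Y$. It is closed since $Z$ is finite. The first and last $Z_j$ miss $Y$, and the others are $\gamma$-translates of subschemes defined over $k$. So $E_0$ satisfies (i) by transversality.

Each $\cY_j=Y\cup u_j^{-1}Y$ satisfies the hypothesis of Corollary \ref{kappa} over $k_1$. This is clear if $\dim S=0$ or $j\in\{0,s+1\}$. Otherwise $\cY_j$ is supported in the product of $S$ with the closure of the union of the orbits through $Y$ of one $\G_a$-action on $X_{k_1}$. That closure has codimension $\ge c-1\ge2$. Let $\kappa_j(a)$ be the resulting families, and put $k'=k_1(a)$.

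Write $u_j=w_q\cdots w_1$ with $w_i=\exp(f_i\theta_i)$ and $\theta_i\in\cN$. Then
$$u_j=(u_j\kappa_j^{-1}u_j^{-1})\cdot w_q\cdots w_1\cdot\kappa_j,$$
and both outer factors lie in $G_Y(R\otimes k')$. Let $E$ be the union of $E_0$ and of the closed sets over which $w_{i-1}\cdots w_1\kappa_jZ_j$ meets $Y^{\theta_i}$, for all $j$ and $i$. Off $E_0$ the scheme $Z_j$ misses $\cY_j$, so (i) follows from the transversality of $\kappa_j$. Lemma \ref{step} gives (ii).
\end{proof}

\subsection{Patching}
The next lemma adapts Quillen's local-global principle \cite{Qu}. Here $y$ is a single variable.

\begin{lem}\label{patch}
Let $R$ be of finite type, $Z\subseteq X_R$ finite over $R$, and $g\in G(R[y])$. Suppose that for every maximal ideal of $R$ there are an element $e$ outside it and $h_e\in\Aut_Y(X_{R_e[y]})$ which agrees with $g$ on $Z$.
\begin{enumerate}[\rm(i)]
\item If $R$ is a domain, then $g=h\,g(0)$ on $Z$ for some $h\in\Aut_Y(X_{R[y]})$.
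\item If all $h_e$ lie in $G(R_e[y])$, the same holds for any $R$, with $h\in\SAut_Y(X_{R[y]})$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $J$ be the set of $r\in R$ such that $g(y+rz)=\theta\, g(y)$ on $Z$ for some $\theta$ in $\Aut_Y(X_{R[y,z]})$, respectively $\SAut_Y(X_{R[y,z]})$. It is an ideal. If $1\in J$, setting $y=0$ gives the claim. So it suffices to show that $J$ contains a power of each $e$.

Choose $j$ such that $e^jR$ and $e^j\cO(Z)$ have no $e$-torsion. Put $\theta(y,z)=h_e(y+z)h_e(y)^{-1}$. We claim that for large $M$ the automorphism $\theta(y,e^Mz)$ lifts to an automorphism over $R[y,z]$ which is the identity modulo $e^j$. The required identities on $Y$ and on $Z$ then hold modulo $e^j$ and after inverting $e$. By the choice of $j$ they hold outright.

In case (i), embed $X$ in an affine space by functions $\lambda_i$. The differences $\lambda_i\circ\theta^{\pm1}-\lambda_i$ are divisible by $z$. After the substitution $z\mapsto e^Mz$ they lie in $\cO(X)\otimes e^{j+1}R[y,z]$. The resulting maps take values in $X$, since they are the identity where $e=0$. They are inverse to each other.

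In case (ii), write $h_e$ as a product of generators. Telescoping gives $\theta=\prod\exp(zD_i)$, where each $D_i$ is conjugate under $G(R_e[y,z])$ to some $f\de$. Let $\mathfrak D$ be the space of vector fields on $X$ preserving $\Lambda$ and $\fb$. Expanding the vector field $D_i$ in a $k$-basis of $R_e[y,z]$ shows that $D_i\in\mathfrak D\otimes R_e[y,z]$. After the substitution, $zD_i$ lifts to $\mathfrak D\otimes e^jR[y,z]$. The lift is locally nilpotent because $e^jR$ embeds in $R_e$. Take the product of the exponentials of these lifts.
\end{proof}

\section{Polynomial curves as orbits}\label{s4}

The results of this section hold in codimension $2$. The automorphism $\alpha$ below is modeled on the classical way of straightening an embedded line, see \cite{Je}. The point is that a monic equation keeps the removed subscheme away from the line at infinity.

\begin{lem}\label{orbit}
Let $V$ be a quasi-affine variety, $x\in V(k)$, and $Y'\subseteq V\times\A^1$ a closed subscheme on which $\phi\in\cO(V)$ vanishes. Let $R$ be a Noetherian $k$-algebra, $g$ an automorphism of $V$ over $R[\tau]$, and $f\in\cO(V)\otimes R$. Define an $R$-automorphism of $V\times\A^1$ by
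$$\alpha(q,\tau)=\big(g(\tau)q,\ \tau+f(g(\tau)q)\big).$$
Let $\ell\in\cO(V)\otimes R$ be the leading coefficient of $\phi(g(\tau)q)$ in $\tau$. Suppose that $\ell(x)$ is a unit and that the curve $\alpha(x,t)$ misses $Y'$. Then some $\psi\in\cO(V)\otimes R$ with $\psi(x)=1$ vanishes on $\alpha^{-1}Y'$. Consequently $\alpha\exp(t\psi\p_\tau)\alpha^{-1}$ fixes $Y'$ and sends $\alpha(x,0)$ to $\alpha(x,t)$.
\end{lem}

\begin{proof}
The scheme $\alpha^{-1}Y'$ is finite over the open set $\{\ell\ne0\}\subseteq V_R$, which contains the section $x$. So the closure of its image in $V_R$ misses this section. As $V$ is quasi-affine, the values at $x$ of the functions vanishing on this closure form the unit ideal. Take a high power of such a function with value $1$.
\end{proof}

\subsection{Affine space}\label{affine}
Let $X=\A^n$ with $n\ge3$, let $\cN=\{\p_1,\dots,\p_n\}$, and let $Y\ne\emptyset$ have codimension $\ge2$. Put $W=\A^n\setminus Y$ and fix $x_0\in W(k)$. For a $k$-algebra $A$ let $\cP(A)$ be the group of all specializations
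$$\Theta(u),\qquad \Theta\in\Aut_Y(\A^n_{k[U_1,\dots,U_N]}),\quad u\in A^N,\quad N\ge0 .$$
Let $\phi_i$ be a nonzero polynomial independent of $x_i$ which vanishes on $Y$, and put $\phi=\phi_n$. After a linear change of $x'=(x_1,\dots,x_{n-1})$ we may assume that $x_1^{\deg\phi}$ occurs in $\phi$. Let $\kappa\in G_Y(k[a])$ be transversal on $W$.

We call $p=(p',p_n)\in W(R[t])$, in one variable $t$, \emph{good} if
\begin{itemize}
\item $p'=(\epsilon t^d,0,\dots,0)+(\text{terms of degree}<d)$ with $d\ge1$ and $\epsilon\in R^\times$, and
\item the map $R[x']\to R[t]/(\phi(p'))$ given by $p'$ is surjective.
\end{itemize}

\begin{lem}\label{good}
Let $R$ be a local $k$-algebra. Then $\cP(R)$ is transitive on $W(R)$, and every good $p$ lies in $\cP(R[t])x_0$.
\end{lem}

\begin{proof}
Move two given $R$-points by independent general members of $\kappa$, defined over $k$. Now pass from one to the other by changing one coordinate at a time. Every $\phi_i$ is a unit at all intermediate points. So each change is effected by a shear $\exp(r\phi_i\p_i)$.

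Let $p$ be good. After a shear $\exp(r\phi\p_n)$ with $r\in R[t]$ we have $p_n=t+f(p')$ for some $f\in R[x']$. Then $p=\alpha(0,t)$ as in Lemma \ref{orbit}, where $V=\A^{n-1}$ and $g(\tau)$ is the translation by $p'(\tau)$. Replace $\epsilon$, the lower coefficients of $p'$ and the coefficients of $f$ by indeterminates. This defines $\alpha$ over a polynomial ring $R_0$ with a map $R_0\to R$. Let $\mathfrak p$ be the preimage of the maximal ideal.

Over $(R_0)_{\mathfrak p}$ the coefficient $\ell=\mathrm{const}\cdot\epsilon^{\deg\phi}$ is a unit. The preimage of $Y$ under the curve $\alpha(0,t)$ is finite over this ring and has empty closed fiber, so it is empty. Apply Lemma \ref{orbit} and clear denominators. We get $\psi\in R_0[x']$ vanishing on $\alpha^{-1}Y$ with $\psi(0)\notin\mathfrak p$. The family $\alpha\exp(\lambda\psi\p_\tau)\alpha^{-1}$ is defined over $R_0[\lambda]$. For $\lambda=t/\psi(0)$ it gives an element of $\cP(R[t])$ sending $p(0)$ to $p$.
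\end{proof}

\begin{prop}\label{An}
\begin{enumerate}[\rm(i)]
\item For every field $K\supseteq k$ and one variable $t$, we have $W(K[t])=\cP(K[t])x_0$.
\item Every morphism $p:\A^m\to W$ equals $h\,p(0)$ for some $h\in\Aut_Y(\A^n_{k[t_1,\dots,t_m]})$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $p\in W(K[t_1,\dots,t_m])$ with $m\ge1$. Put
$$\tilde p=\exp\big(a_0(t)\phi_1\p_1\big)\,\kappa(a(t))\,p ,$$
where the components of $a(t)$ have degree $1$, $a_0(t)$ has large degree, and all their coefficients are new indeterminates $b$. Since $\phi_1(\kappa(a(t))p)\ne0$, the first coordinate of $\tilde p$ has larger total degree than the others. After a linear change of the $t_i$ over $K$, the first condition of goodness holds in the variable $t_m$, with $\epsilon\in K(b)^\times$.

Consider a line parallel to the $t_m$-axis and defined over $\bar K$. The values of $(a_0,a)$ at two distinct points $t,t^*$ of it are independent linear functions of $b$. So are the value and the derivative at one point. By transversality, each of the conditions
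$$\phi(\tilde p'(t))=0,\ \ \tilde p'(t)=\tilde p'(t^*)\qquad\text{and}\qquad \phi(\tilde p'(t))=0,\ \ \frac{\p\tilde p'}{\p t_m}(t)=0$$
defines a set of codimension $\ge n\ge3$ in the space of $b$. So for generic $b$ neither holds anywhere on the line. Thus $\tilde p'$ embeds the finite subscheme $\{\phi(\tilde p')=0\}$ of the line. By Nakayama's lemma, $\tilde p$ is good over the local ring of $\A^{m-1}_{K(b)}$ at each point coming from a closed point of $\A^{m-1}_K$.

Apply Lemma \ref{good} and specialize $b$. For $m=1$ this gives (i). For $K=k$ it verifies the hypothesis of Lemma \ref{patch}(i), with $Z=x_0$ and $g$ the translation by $p-x_0$. Hence $p=h\,p|_{t_m=0}$, and (ii) follows by induction on $m$.
\end{proof}

\subsection{Adding one affine line}
Let $X$ again be arbitrary, and let $Y$ be as in Theorem \ref{main}.

\begin{prop}\label{stable}
Let $x\in X(k)$ and $g\in G(k[t_1,\dots,t_m])$ be such that $gx$ misses $Y$. Then $(gx,0)=h(g(0)x,0)$ for some $h\in\Aut_{Y\times\A^1}((X\times\A^1)_{k[t]})$.
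\end{prop}

\begin{proof}
Write $g=\Gamma_0(r_0(t))$, where $\Gamma_0(\xi)=\prod\exp(\xi_if_i\theta_i)$ with $\theta_i\in\cN$ and $f_i\in K_{\theta_i}$. Put
$$\Gamma(\xi)=\gamma(\xi')\,\Gamma_0(\xi'')\,\gamma(\xi''')^{-1},\qquad\xi=(\xi',\xi'',\xi''')\in\A^s .$$
Let $0\ne\phi\in\Lambda$ vanish on $Y$, and let $\Phi(\xi,q)$ be the top homogeneous part in $\xi$ of $\phi(\Gamma(\xi)q)$. For a general $k$-point $b_0$, the point $x_1=\gamma(b_0)x$ satisfies $\Phi(\,\cdot\,,x_1)\ne0$. We have $gx=\Gamma(r)x_1$ with $r=(0,r_0,b_0)$. The map $r$ misses the set $Y'=\{\xi:\Gamma(\xi)x_1\in Y\}$, which has codimension $\ge2$.

Let $v\in k^s$ be general. Then $\Phi(v,x_1)\ne0$, the projection along $v$ is finite on $Y'$, and the line through $r(0)$ in the direction $v$ misses $Y'$. So there is a polynomial $\chi$, constant in the direction $v$, which vanishes on $Y'$ but not at $r(0)$. The map
$$\tilde r(t,\lambda)=r(t)+\lambda^M\chi(r(t))\,v$$
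misses $Y'$, because $\chi(\tilde r)=\chi(r)$ and $\tilde r=r$ where this vanishes. For large $M$ the top homogeneous part of $\tilde r$ is $\omega v$, with a nonzero form $\omega$. Choose linear coordinates $y_0,\dots,y_m$ on the $(t,\lambda)$-space such that $\omega$ is nonzero on every coordinate axis. Put
$$g_j=\Gamma(\tilde r(y_0,\dots,y_j,0,\dots,0)),\qquad p_j=g_jx_1\qquad(-1\le j\le m).$$

For $j\ge0$ the leading coefficient of $\phi(g_jq)$ in $y_j$ is a nonzero constant times $\Phi(v,q)$. Apply Lemma \ref{orbit} to $Y\times\A^1$, with $R=k[y_0,\dots,y_{j-1}]$ and $f=0$. It moves $(p_{j-1},0)$ to $(p_j,y_j)$. Since $p_j$ misses $Y$, some $\eta\in\Lambda\otimes k[y_0,\dots,y_j]$ vanishes on $Y$ and has $\eta(p_j)=1$. The shear $\exp(-y_j\eta\p_\tau)$ fixes $Y\times\A^1$ and moves $(p_j,y_j)$ to $(p_j,0)$. Compose all these automorphisms and set $\lambda=0$.
\end{proof}

\section{Proof of the main theorem}\label{s5}

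\subsection{The stable range}

\begin{proof}[Proof of Theorem \ref{main}(a) and (b)]
In case (a) the set $E$ of Proposition \ref{chain} is empty. So $g$ is realizable over $R\otimes k'$, and over $R$ by specialization (Remark \ref{spec}.2).

For (b) we use induction on $m$, starting from (a). Apply Proposition \ref{chain} to $S\times\A^m$. Then $\dim E\le m-1$, so a nonzero polynomial in $k'[t_1,\dots,t_m]$ vanishes on $E$. After a linear change of the $t_i$ over $k$, we may take it monic in $t_m$. Then $E$ is finite over $S'_{k'}$, where $S'=S\times\A^{m-1}$, and its image there is closed.

Let $s\in S'$ be a closed point. As $c\ge3$, Proposition \ref{chain}(i) shows that $E$ misses the line over $s$. Hence $g$ is realizable over $U\times\A^1$ for a principal open neighborhood $U$ of $s_{k'}$ in $S'_{k'}$. By specialization the same holds for a principal neighborhood of $s$ in $S'$. Lemma \ref{patch}(ii) now reduces the assertion for $g$ to that for $g|_{t_m=0}$.
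\end{proof}

\subsection{Smooth parameter spaces}
We need the following form of Gabber's presentation lemma \cite[Theorem 3.1.1]{CHK}. Let $R$ be a local ring of a smooth $k$-variety and $e_0\ne0$ a nonunit of $R$. Then there are a local ring $B$ of an affine space over $k$, an essentially \'etale local inclusion $B\subseteq R$, and an element $e\in B$ with the same zeros in $\Spec R$ as $e_0$, such that $B/eB=R/eR$. In particular $R=B+e^jR$ for all $j$, and $R\cap B_e=B$. The descent below follows the pattern of \cite{Li,Vo}.

\begin{prop}\label{factor}
Let $W=\A^n\setminus Y$, where $n\ge3$ and $\codim Y\ge2$. Let $R$ be a local ring of a smooth $k$-variety. Then every $p\in W(R[t])$, in one variable $t$, factors through a $k$-morphism from an affine space to $W$.
\end{prop}

\begin{proof}
We may assume $Y\ne\emptyset$ and use the notation of \S\ref{affine}. The points that factor in this way are permuted by $\cP(R[t])$. By Proposition \ref{An}(i), $p=\Theta(u)x_0$, where the entries of $u$ are polynomials over the fraction field of $R$. If they lie in $R[t]$, we are done. Otherwise apply the presentation lemma to a common denominator, so that $e^iu\in R[t]^N$ for some $i$.

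Let $U,U',\eta$ be indeterminates. For large $j$ the automorphism
$$\Psi=\Theta(\eta^{-i}U+\eta^jU')\,\Theta(\eta^{-i}U)^{-1}$$
and its inverse are defined over $k[U,U',\eta]$, as in the proof of Lemma \ref{patch}(i), and they fix $Y$. Write $u=e^{-i}u_1+e^ju'$ with $u_1\in B[t]^N$ and $u'\in R[t]^N$. The point
$$p_1=\Psi(u_1,u',e)^{-1}p=\Theta(e^{-i}u_1)\,x_0$$
lies in $W(R[t])$ and has coordinates in $R[t]\cap B_e[t]=B[t]$. By faithful flatness $p_1\in W(B[t])$. It suffices to treat $p_1$, and by Lemma \ref{good} we may assume that $p_1(0)=x_0$.

The ring $B$ is a localization of a polynomial ring $C$, and $p_1\in W(C_\epsilon[t])$ for some $\epsilon\in C\cap B^\times$. For large $M$ the point $p_1(\epsilon^Mt)$ has coordinates in $C[t]$ and equals $x_0$ where $\epsilon=0$. So it is a morphism $\Spec C[t]\to W$. The substitution $t\mapsto\epsilon^{-M}t$ recovers $p_1$ from it.
\end{proof}

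\begin{proof}[Proof of Theorem \ref{main}(c) and (d)]
We may assume $S$ connected. Since $S\times\A^{m-1}$ is again smooth, induction reduces us to $m=1$. By Lemma \ref{patch}(i), applied to $X$ or to $X\times\A^1$, it suffices to find $h$ over a neighborhood of each closed point $s\in S$.

\emph{Step 1.} We make $p$ constant by changing the ground field. Let $\kappa\in G_Y(k[a])$, $a\in\A^N$, be transversal on $X\setminus Y$. Let $R'$ be the local ring of $S\times\A^N$ at the generic point of $\{s\}\times\A^N$. The morphism $\kappa p:\Spec R'\to X$ sends the closed point to the generic point of $X$. So it makes $R'$ an algebra over $F=k(X)$, and $\kappa p$ becomes the tautological point $x\in X(F)$. The ring $R'$ is regular and essentially of finite type over $F$. Hence it is a local ring of a smooth $F$-variety.

\emph{Step 2.} Write $g\kappa^{-1}=\Gamma(r)$, where $\Gamma\in G(k[\xi_1,\dots,\xi_\nu])$ and $r\in R'[t]^\nu$. By inserting factors $\gamma(0)$ we may assume that $\nu\ge3$ and that $\Gamma$ is transversal. Then
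$$Y'=\{\xi\in\A^\nu_F:\Gamma(\xi)x\in Y\}$$
has codimension $\ge2$. The point $r$ misses $Y'$, because $\Gamma(r)x=gp$. By Proposition \ref{factor} over $F$, we have $r=\omega(u)$ for an $F$-morphism $\omega:\A^d_F\to\A^\nu_F\setminus Y'$ and some $u\in R'[t]^d$.

\emph{Step 3.} The family $\Gamma\circ\omega$ is polynomial over $F$, and $\Gamma(\omega)x$ misses $Y$. We apply, over $F$, part (b) of the theorem if $c\ge3$, Proposition \ref{An}(ii) if $X=\A^n$, and Proposition \ref{stable} for (d). Each gives a family $H$ over $\A^d_F$ of the required kind which moves the point $\Gamma(\omega(0))x$ to $\Gamma(\omega)x$. (For (d), append the coordinate $0$ throughout.) Then $h=H(u(t))H(u(0))^{-1}$ is defined over $R'[t]$ and moves $p$ to $gp$. Specializing $a$ to a general $k$-point gives such an $h$ over a neighborhood of $s$.
\end{proof}

\subsection{Sharpness}
Already over $\mathbb C$, the bound $\dim S\le c-2$ cannot be raised, even if all of $\Aut_Y(X_R)$ is allowed.

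\begin{exa}\label{sharp}
Let $X=\A^c_{\mathbb C}$ with $c\ge2$, and let $Y$ be defined by the square of the ideal of the origin. Let
$$S=\Big\{\prod_i t_i(t_i-1)=0\Big\}\subseteq\A^c,\qquad\dim S=c-1 .$$
Let $p=(1,0,\dots,0)$ and $q(t)=t-b$, where $b_1,\dots,b_c\in\mathbb C$ are algebraically independent over $\mathbb Q$. Both are morphisms $S\to X\setminus Y$, and they differ by a family of translations.

Suppose that $q=hp$ with $h$ fixing $Y$. Then $P(t,\lambda)=h_t(\lambda p)/\lambda$ is a morphism $S\times\A^1\to\A^c\setminus\{0\}$, equal to $p$ for $\lambda=0$ and to $q$ for $\lambda=1$. Write $P=(1-\lambda)p+\lambda(t-b)+\lambda(1-\lambda)P_1$, and extend $P_1$, hence $P$, to $\A^c\times\A^1$. The zero scheme of $P$ is a smooth curve near $(b,1)$. Its component $C$ through this point meets $\{\lambda=1\}$ only there, and transversally. It misses $\{\lambda=0\}$ and $S\times\A^1$.

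Consider the Milnor symbol
$$\Big\{\frac{t_1}{t_1-1},\dots,\frac{t_c}{t_c-1},\frac{\lambda}{\lambda-1}\Big\}\in K^M_{c+1}(\mathbb C(C)).$$
At each place at infinity one entry takes the value $1$, so the residue is zero. At the finite places other than $(b,1)$ all entries are units. The residues sum to zero by the reciprocity law \cite[Proposition 7.4.4]{GS}. Hence $\{b_1/(b_1-1),\dots,b_c/(b_c-1)\}=0$ in $K_c^M(\mathbb C)$. But the image of this symbol under $d\log$ is a nonzero multiple of $db_1\wedge\dots\wedge db_c\in\Omega^c_{\mathbb C/\mathbb Q}$, a contradiction.
\end{exa}

\end{document}
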